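\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\begin{document}

\title[Hypersurfaces with constant scalar curvature in $\mathbb S^5$]{Closed minimal hypersurfaces in $\mathbb S^5$ with constant scalar curvature and variable third mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^4$ be a closed minimal hypersurface of $\mathbb S^5$ with constant scalar curvature. He, Xu and Zhao showed that $M^4$ is isoparametric if its third mean curvature $H_3$ is constant. We replace constancy by the inequality $|\nabla H_3|\leqslant C\prod_{i<j}|\lambda_i-\lambda_j|$ with an arbitrary constant $C$, which is no restriction when the principal curvatures $\lambda_i$ are everywhere distinct. Under this inequality, $M^4$ is isoparametric if $H_3$ does not change sign, and also if the squared norm of the second fundamental form satisfies $S\leqslant 9$. The latter answers the second gap problem for this class. Both results have versions for constant mean curvature.
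\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M^n$ be a closed minimal hypersurface of the unit sphere $\mathbb S^{n+1}$, with second fundamental form $h$, and put $S=|h|^2$. Its scalar curvature is $R=n(n-1)-S$. Simons \cite{Si} showed in 1968 that $S\leqslant n$ forces $S\equiv0$ or $S\equiv n$. By Chern--do Carmo--Kobayashi \cite{CdK} and Lawson \cite{La}, the second case occurs only for Clifford hypersurfaces. Chern then asked whether the constant values of $S$ form a discrete set. The question is now usually posed in a stronger form.

\begin{conjecture}\label{conj}
A closed minimal hypersurface of $\mathbb S^{n+1}$ with constant $S$ is isoparametric.
\end{conjecture}

For $n=3$ this was proved by Chang \cite{Ch}, after work of Peng--Terng \cite{PT} and de Almeida--Brito \cite{AB}. For $n\geqslant4$, even the following consequence is unknown.

\medskip
\noindent\textbf{Second gap problem.} If $S$ is a constant larger than $n$, is $S\geqslant 2n$?
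\medskip

The best general bound we know is $S>8n/5$, due to Li--Xu--Xu--Zhao \cite{LXXZ}. For $n=4$ it reads $S>6.4$. Ge--Tan--Yan--Zhang \cite{GTYZ} and Guan \cite{Gu} reached $2n$ when the third mean curvature $H_3$ is constant.

The classification theorems in dimension four also prescribe a further symmetric function of the principal curvatures.

\begin{theorem}[Deng--Gu--Wei \cite{DGW}]\label{DGW}
A closed minimal hypersurface of $\mathbb S^5$ with constant scalar curvature and $H_3\equiv0$ is isoparametric.
\end{theorem}

Constant $H_3$ was treated by Tang--Yan \cite{TY} and Spruck--Xiao \cite{SX} when $R\geqslant0$, and by Cheng--Li (see \cite{HXZ}) when the number of distinct principal curvatures is constant. These side conditions were later removed.

\begin{theorem}[He--Xu--Zhao \cite{HXZ}]\label{HXZ}
A closed minimal hypersurface of $\mathbb S^5$ with constant scalar curvature and constant $H_3$ is isoparametric.
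\end{theorem}

Ge--Liu--Luo--Yan \cite{GLLY} obtained the same conclusion for constant Gauss--Kronecker curvature; see also \cite{DK1}. Deng--Kou \cite{DK2} obtained it for closed Willmore hypersurfaces of $\mathbb S^5$ with constant mean and scalar curvatures.

Here we impose no further equation on the principal curvatures. We assume instead that
\begin{equation}\label{star}
|\nabla H_3|\leqslant C\prod_{i<j}|\lambda_i-\lambda_j|\qquad\text{for some constant }C. \tag{$*$}
\end{equation}
On a closed hypersurface, \eqref{star} is a condition only near the points where principal curvatures collide. It is modelled on the inequality with which Alencar--do Carmo--Tribuzy \cite{AdT} replaced constant mean curvature in Hopf's theorem. All hypersurfaces below are immersed, connected and oriented.

\begin{theorem}\label{main}
Let $M^4$ be a closed minimal hypersurface of $\mathbb S^5$ with constant scalar curvature that satisfies \eqref{star}. Suppose that
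\begin{enumerate}
\item[(i)] $H_3$ does not change sign, or
\item[(ii)] $S\leqslant 9$.
\end{enumerate}
Then $M^4$ is isoparametric. Hence its image is an equator, $\mathbb S^1(\frac12)\times\mathbb S^3(\frac{\sqrt3}2)$, $\mathbb S^2(\frac{\sqrt2}2)\times\mathbb S^2(\frac{\sqrt2}2)$ or, in case \textup{(i)} only, Cartan's minimal hypersurface.
\end{theorem}

Theorem \ref{HXZ} is the case $C=0$ of (i). Chen--Li \cite{CL} proved that for $n\geqslant4$ a hypersurface of a space form with constant mean and scalar curvatures and at most three distinct principal curvatures is isoparametric. Since \eqref{star} is automatic when there are four at every point, we can remove the constancy of $H_3$ from the theorem of Cheng--Li as follows.

\begin{corollary}
Let $M^4$ be a closed minimal hypersurface of $\mathbb S^5$ with constant $S$ and a constant number of distinct principal curvatures. If $S>4$, then $S>9$. If $M^4$ is not isoparametric, then $H_3$ takes both signs.
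\end{corollary}

We prove Theorem \ref{main} in the following more general form, where $A$ denotes the trace-free part of the shape operator.

\begin{theorem}\label{cmc}
Let $M^4$ be a closed hypersurface of $\mathbb S^5$ with constant mean curvature $H$ and constant scalar curvature $R$ that satisfies \eqref{star}. Suppose that
\begin{enumerate}
\item[(i)] for one of the two unit normals, $H\leqslant0$ and $\tr A^3\geqslant0$ everywhere, or
\item[(ii)] $3|\nabla h|^2\leqslant5R\,|A|^2$ everywhere.
\end{enumerate}
Then $M^4$ is isoparametric.
\end{theorem}

\begin{remark}
The Willmore equation in this setting is $\tr A^3=-H|A|^2$, so (i) also contains the Willmore theorem of \cite{DK2}. Like \cite{HXZ} and \cite{DK2}, we rely on Theorem \ref{DGW} for the case $H=H_3=0$.
\end{remark}

\begin{remark}
These results fall short of Conjecture \ref{conj} for $n=4$. We have not been able to drop \eqref{star}, or to raise $9$ to the expected value $12$. The pointwise inequalities of Lemmas \ref{gap} and \ref{sign} do not use \eqref{star}.
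\end{remark}

We use the differential forms of de Almeida--Brito \cite{AB} with weights, as in \cite{HXZ,GLLY}. In those papers the principal curvatures depend on one parameter. Here they depend on two, the known weights give indefinite quadratic forms, and the main task is to find weights for which the forms are nonnegative. Section 2 fixes notation, Section 3 deals with points having two distinct principal curvatures, and Section 4 constructs the weights and completes the proof.

\section{Preliminaries}

From now on $M=M^4$ is closed, and $H$ and $R$ are constant. We write $\lambda_1\leqslant\dots\leqslant\lambda_4$ for the eigenvalues of the \emph{trace-free} operator $A$, and put
\[
S=\sum_i\lambda_i^2,\qquad f_k=\sum_i\lambda_i^k,\qquad d_{ij}=\lambda_j-\lambda_i .
\]
For $H=0$ this is the usual notation. The function $S$ is constant, and we may assume $S>0$. Since $H_3-f_3/12$ is constant (zero if $H=0$), \eqref{star} is a bound for $|\nabla f_3|$.

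The tensor $\nabla h=(h_{ijk})$ is totally symmetric. In a principal frame, the sectional curvatures and the Ricci identity are
\begin{gather}
K_{ij}=1+H^2+H(\lambda_i+\lambda_j)+\lambda_i\lambda_j,\label{gauss}\\
h_{ijkl}-h_{ijlk}=(\lambda_k-\lambda_l)K_{kl}(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).\label{ricci}
\end{gather}
Simons' formula gives (see \cite[Section 2]{DK2})
\begin{gather}
|\nabla h|^2=S(S-4-4H^2)-4Hf_3,\label{simons}\\
\Delta f_3=3(4+4H^2-S)f_3+3H(4f_4-S^2)+6\sum_{i,j,k}\lambda_ih_{ijk}^2.\label{lap}
\end{gather}

We will use polar coordinates for the eigenvalues. Fix $i$ and rescale so that $S=1$. With $c=\cos\varphi$ and $s=\sin\varphi\geqslant0$, we can write $\lambda_i=\frac{\sqrt3}2c$ and the other three eigenvalues as
\[
-\frac{c}{2\sqrt3}+\sqrt{\frac23}\,s\cos\Big(\theta+\frac{2\pi k}3\Big),\qquad k=0,1,2.
\]
Then
\begin{gather}
f_3=\frac{c^3}{\sqrt3}-\frac{\sqrt3}2cs^2+\frac{s^3\cos3\theta}{\sqrt6},\label{f3}\\
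\Psi:=\frac74S^2-3f_4=s^2P,\qquad P:=2c^2+\sqrt2\,cs\cos3\theta+\frac{s^2}4.\label{Psi}
\end{gather}

\section{Points with two distinct principal curvatures}

The multiplicities at such a point are $(3,1)$ or $(2,2)$.

\begin{lemma}\label{triple}
If \eqref{star} holds and some point has a principal curvature of multiplicity three, then $M$ is isoparametric.
\end{lemma}

\begin{proof}
Near such a point use \eqref{f3}, with $\lambda_i$ the simple eigenvalue. The smooth function $\phi=1/\sqrt3-|f_3|$ equals $\sqrt3s^2+O(s^3)$, and the product in \eqref{star} is $O(s^3)$. Hence $|\nabla\phi|\leqslant C\phi$, and Gronwall's inequality gives $\phi=0$, that is $s=0$, nearby. So the set of such points is open as well as closed, and the principal curvatures are constant.
\end{proof}

For constant $f_3$ the next lemma is due to \cite{DGW,DK2}. Our argument needs only that $f_3$ vanishes to third order at one point.

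\begin{lemma}\label{double}
Suppose that \eqref{star} holds, $H\leqslant0$ and $f_3\geqslant0$. If $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$ at some point $p$, then $M$ is isoparametric.
\end{lemma}

\begin{proof}
At $p$ we have $A=\operatorname{diag}(-\mu,-\mu,\mu,\mu)$ with $\mu>0$, so $f_3(p)=0$. The eigenvalues are Lipschitz, so \eqref{star} gives $f_3=O(\operatorname{dist}(\cdot,p)^3)$. As $f_3\geqslant0$, its cubic Taylor term vanishes too.

For $v\in T_pM$, write $A_v=\nabla_vA$ in $2\times2$ blocks,
\[
A_v=\begin{pmatrix}Z_v&B_v\\B_v^T&Z'_v\end{pmatrix},
\]
and put $A_{vv}=\nabla^2_{v,v}A$. Since $\tr A_v=\tr(AA_v)=0$, the blocks $Z_v,Z_v'$ are trace-free. Differentiate $f_3$ two and three times along a geodesic. Using $A^2=\mu^2I$ at $p$, we get
\begin{equation}\label{jets}
|Z_v|=|Z'_v|,\qquad 3\tr(AA_vA_{vv})+\tr A_v^3=0 .
\end{equation}
Every isometry of the plane of trace-free symmetric $2\times2$ matrices is an orthogonal conjugation. So we can choose $e_3,e_4$ such that $Z_v=Z_v'$ for all $v$.

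Put $\xi=e_1+\sqrt{-1}\,e_2$ and $\eta=e_3+\sqrt{-1}\,e_4$, extend all tensors complex-linearly, and set
\[
\ell(v)=\nabla h(\xi,\xi,v)=\nabla h(\eta,\eta,v),\qquad
D(v)=\nabla^2h(\eta,\eta,v,v)-\nabla^2h(\xi,\xi,v,v).
\]
Trace-freeness says that $\nabla h(\xi,\bar\xi,\cdot)=\nabla h(\eta,\bar\eta,\cdot)=0$. By symmetry, $\ell(\bar\xi)=\ell(\bar\eta)=0$ and $\nabla h(\xi,\bar\eta,\cdot)=0$. The last equation means that $B_v$ is symmetric and trace-free. Hence $B_v^2$ is scalar and $\tr A_v^3=0$. Now \eqref{jets} becomes the polynomial identity $\bar\ell D+\ell\bar D=0$.

Suppose $\nabla h(p)\neq0$. Each component $h_{ijk}$ has two indices in the same block, so $\ell\ne0$. The forms $\ell$ and $\bar\ell$ are independent, because the first vanishes on $\bar\xi,\bar\eta$ and the second on $\xi,\eta$. Therefore $\ell$ divides $D$, and $D(\bar\xi)=D(\bar\eta)=0$. By \eqref{ricci}, $\nabla^2h$ is symmetric on each block and $\nabla^2h(\xi,\xi,\bar\eta,\bar\eta)=\nabla^2h(\bar\eta,\bar\eta,\xi,\xi)$. Thus
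\[
0=D(\bar\eta)+\overline{D(\bar\xi)}=\sum_{i,k\geqslant3}h_{iikk}-\sum_{i,k\leqslant2}h_{iikk}.
\]
Differentiating $\tr A$ and $S$ twice gives
\[
\sum_{i\leqslant2}h_{iikk}=-\sum_{i\geqslant3}h_{iikk}=\frac{|A_{e_k}|^2}{2\mu}.
\]
The previous equation therefore reads $|\nabla h|^2(p)=0$, a contradiction.

So $\nabla h(p)=0$. By \eqref{simons}, $S=4+4H^2$ and $|\nabla h|^2=-4Hf_3$ on $M$. Since $H\leqslant0$ and $4f_4\geqslant S^2$, formula \eqref{lap} yields $\Delta f_3\leqslant Cf_3$. The strong maximum principle gives $f_3\equiv0$, and hence $\nabla h\equiv0$.
\end{proof}

\section{Proof of the main theorem}

Let $Y$ be the open set on which $\lambda_1<\lambda_2<\lambda_3<\lambda_4$.

\subsection{Structure equations on $Y$}

Let $e_1,\dots,e_4$ be a local principal frame on $Y$. For $i\neq j$ we have $\langle\nabla_{e_k}e_j,e_i\rangle=h_{ijk}/d_{ij}$. Put
\[
\kappa_{ji}=\langle\nabla_{e_j}e_j,e_i\rangle=\frac{e_i(\lambda_j)}{d_{ij}}.
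\]
Then $\dv e_i=-\sum_{j\neq i}\kappa_{ji}$, and the structure equations give
\[
K_{ij}=e_i(\kappa_{ji})+e_j(\kappa_{ij})-\kappa_{ji}^2-\kappa_{ij}^2+\sum_{k\ne i,j}\Big(\frac{2h_{ijk}^2}{d_{ik}d_{jk}}-\kappa_{ik}\kappa_{jk}\Big).
\]
Given smooth weights $w_{ij}=w_{ji}$ on $Y$, define
\[
X=\sum_iX^ie_i,\qquad X^i=\sum_{j\ne i}w_{ij}\kappa_{ji}.
\]
This field does not depend on the signs of the $e_i$. Up to sign it is dual to the weighted $3$-form of \cite{HXZ,GLLY}.

Whenever an index $i$ is fixed, a dot denotes differentiation along $e_i$, and we write $u_j=\dot\lambda_j=h_{jji}$ and $\kappa_j=\kappa_{ji}$. Note that $\sum_j u_j=\sum_j\lambda_ju_j=0$. The two formulas above give
\begin{equation}\label{div}
\dv X=\sum_{i<j}w_{ij}K_{ij}+\sum_{i<j<k}\frac{2T_{ijk}\,h_{ijk}^2}{d_{ij}d_{jk}d_{ik}}+\sum_iQ_i,
\end{equation}
where
\begin{align}
T_{ijk}&=w_{ik}d_{ik}-w_{ij}d_{ij}-w_{jk}d_{jk},\notag\\
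Q_i&=\sum_{j<k;\ j,k\ne i}(w_{jk}-w_{ij}-w_{ik})\kappa_j\kappa_k+\sum_{j\ne i}\dot w_{ij}\kappa_j.\label{Q}
\end{align}

The next lemma takes the place of the cut-off arguments in \cite{AB,TY,HXZ}.

\begin{lemma}\label{cut}
Suppose that \eqref{star} holds, that no principal curvature has multiplicity three, and that the weights are bounded and satisfy the following conditions.
\begin{enumerate}
\item[(a)] Near each point with exactly three distinct principal curvatures, where $\lambda_i=\lambda_j$ with $j=i+1$, we have $w_{ij}\geqslant0$ and $(w_{ik}-w_{jk})/d_{ik}\geqslant-Cd_{ij}$ for $k\ne i,j$.
\item[(b)] Near each point with $d_{12}=d_{34}=0$, the weights $w_{12}$ and $w_{34}$ have a positive lower bound.
\end{enumerate}
If $\dv X\geqslant0$ on $Y$, then $\dv X=0$ on $Y$.
\end{lemma}

\begin{proof}
The gradients of the eigenvalues are bounded on $Y$. Near a point as in (a), put $g=d_{ij}$ and let $k,l$ be the other indices. The identity
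\[
\sum_n(\lambda_n-\lambda_i)(\lambda_n-\lambda_l)\,d\lambda_n=\tfrac13df_3
\]
and \eqref{star} give $d\lambda_k=O(g)$. Likewise $d\lambda_l=O(g)$, so $d\lambda_j$ and $-d\lambda_i$ both equal $\frac12dg+O(g)$. Hence
\[
X^i=w_{ij}\Big(\frac{e_i(g)}{2g}+O(1)\Big)+O(g),\qquad
X^k=\frac{w_{ik}-w_{jk}}{2d_{ik}}\,e_k(g)+O(g),
\]
and similarly for $X^j$ and $X^l$. Completing the squares in $e_i(g)$ and $e_j(g)$, we obtain
\begin{equation}\label{Xg}
X(g)\geqslant-Cg .
\end{equation}

Next put $g=d_{12}$, $g'=d_{34}$, $\rho=g^2+g'^2$ and $\sigma=\lambda_3+\lambda_4$. Then $S=\sigma^2+\rho/2$ and $f_3=\frac34\sigma(g'^2-g^2)$. Near a point as in (b), \eqref{star} therefore gives $d(g'^2)-d(g^2)=O(gg')+O(\rho)\,d\rho$. It follows that
\[
d\rho=g\big(4\,dg+O(\sqrt\rho)\big)=g'\big(4\,dg'+O(\sqrt\rho)\big).
\]
In particular $d\sigma=O(g)$, so $X^1=w_{12}e_1(g)/(2g)+O(1)$. Thus
\[
X^1e_1(\rho)=2w_{12}\,e_1(g)^2+O\big(\sqrt\rho\,|e_1(g)|+\rho\big)\geqslant-C\rho .
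\]
The other three components are treated in the same way, and so
\begin{equation}\label{Xrho}
X(\rho)\geqslant-C\rho\quad\text{where $\rho$ is small.}
\end{equation}

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The function $\zeta=\chi(\rho/\delta)\prod_{i=1}^3\chi(d_{i,i+1}/\varepsilon)$ has compact support in $Y$. On the compact set $\{\rho\geqslant\delta\}$ every point outside $Y$ is as in (a). For small $\delta$, and then small $\varepsilon$, \eqref{Xg} and \eqref{Xrho} give
\[
\int_Y\zeta\dv X=-\int_YX(\zeta)\leqslant C\vol\{0<\rho\leqslant2\delta\}+C_\delta\sum_{i=1}^3\vol\{0<d_{i,i+1}\leqslant2\varepsilon\}.
\]
Let $\varepsilon\to0$ and then $\delta\to0$, and apply Fatou's lemma.
\end{proof}

\subsection{Weights for the gap}

Fix $i$, and let $x=d_{ij}$, $y=d_{ik}$, $t=d_{il}$ for the other three indices $j,k,l$. The function $\Psi$ of \eqref{Psi} is
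\[
\Psi=\tfrac12\big(t^2(x-y)^2+x^2(y-t)^2+y^2(t-x)^2\big),
\]
which is positive on $Y$.

\begin{lemma}\label{gap}
If $w_{ij}=\Psi^{1/3}$ for all $i\neq j$, then on $Y$
\[
\dv X\geqslant\Psi^{1/3}\Big(\frac R2-\frac{3|\nabla h|^2}{10S}\Big),
\]
and the inequality is strict wherever $\nabla h\ne0$.
\end{lemma}

\begin{proof}
All $T_{ijk}$ vanish, and $\sum_{i<j}K_{ij}=R/2$. Put $N_i=u_i^2+3\sum_{j\ne i}u_j^2$, so that $|\nabla h|^2=\sum_iN_i+6\sum_{i<j<k}h_{ijk}^2$. It suffices to show that $\Psi^{-1/3}Q_i+3N_i/(10S)$ is positive definite in $u$. We claim that
\begin{equation}\label{key}
\begin{split}
\Psi^{2/3}Q_i&=\frac{\dot\Psi}3\sum_j\kappa_j-\Psi\sum_{j<k}\kappa_j\kappa_k\\
&=\frac{3S-4\lambda_i^2}4\sum_{n=1}^4u_n^2+(S-12\lambda_i^2)u_i^2+\frac43u_i\dot f_3 .
\end{split}
\end{equation}
The first equality is \eqref{Q}. The second compares two quadratic forms on the plane $xu_j+yu_k+tu_l=0$, so it is enough to test it on three pairwise independent vectors. By symmetry we need only take $(u_j,u_k,u_l)=(y,-x,0)$. Then
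\begin{gather*}
u_i=x-y,\qquad \lambda_i=-\tfrac14(x+y+t),\qquad S=x^2+y^2+t^2-4\lambda_i^2,\\
\sum\kappa_j=\frac{y^2-x^2}{xy},\qquad\sum\kappa_j\kappa_k=-1,\\
\tfrac13\dot f_3=xy(x-y),\qquad\tfrac13\dot\Psi=xy(x-y)(3t-x-y),
\end{gather*}
and both sides equal
\[
t^2(x^2-xy+y^2)-t(x+y)(3x^2-5xy+3y^2)+x^4-x^2y^2+y^4 .
\]

Now rescale to $S=1$ and use the coordinates of Section 2, with $v_1=\dot\varphi$ and $v_2=s\dot\theta$. We have $\sum u_n^2=v_1^2+v_2^2$ and $u_i=-\frac{\sqrt3}2sv_1$. By \eqref{f3}, the right side of \eqref{key} is
\[
s^2\Big(\tfrac34(v_1^2+v_2^2)-Pv_1^2+\sqrt2\,s\sin3\theta\,v_1v_2\Big).
\]
Since $\Psi=s^2P$, we get
\[
P\Big(\Psi^{-1/3}Q_i+\frac3{10}N_i\Big)=\Big(\frac34-\frac P{10}-\frac{9\Psi}{20}\Big)v_1^2+\sqrt2\,s\sin3\theta\,v_1v_2+\Big(\frac34+\frac{9P}{10}\Big)v_2^2 .
\]
We have $0<\Psi\leqslant P$, and $\Psi\leqslant1$ because $f_4\geqslant\frac14$. Moreover,
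\[
9-4P=(c-2\sqrt2\,s\cos3\theta)^2+8s^2\sin^23\theta .
\]
So $P\leqslant\frac94$, and the determinant of the form is at least
\[
\Big(\frac34-\frac P{10}-\frac9{20}\min\{P,1\}\Big)\Big(\frac34+\frac{9P}{10}\Big)-\frac{9-4P}{16}.
\]
For $0<P\leqslant1$ this equals $P(205-198P)/400>0$. On $[1,\frac94]$ it is concave and positive at both ends. The coefficient of $v_2^2$ is positive, so the form is positive definite.
\end{proof}

\subsection{Weights for the sign condition}

Assume $f_3\geqslant0$, and write
\[
\lambda_1=z-a,\qquad\lambda_2=-z-b,\qquad\lambda_3=-z+b,\qquad\lambda_4=z+a .
\]
Then $S=2a^2+2b^2+4z^2$ and $f_3=6z(a^2-b^2)$. On $Y$ we have $b>0$ and $a-b>2z\geqslant0$. Define three functions of $z$ by
\[
m=\sqrt{S/4-2z^2},\qquad\psi=\frac{(m^2-z^2)^{2/3}}m,\qquad\gamma=\frac{z^2}{m(m^2-z^2)} .
\]
Since $2(m^2-z^2)=a^2+b^2-4z^2$, we have $m>z$ except where $\lambda_1=\lambda_3$. We choose
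\begin{equation}\label{weights}
w_{14}=w_{23}=0,\quad w_{1j}=-\psi\,(\lambda_1+\lambda_j+\gamma d_{1j}^2),\quad w_{4j}=-\psi\,(\lambda_4+\lambda_j)\quad(j=2,3).
\end{equation}
The factor $\psi$ and the term containing $\gamma$ cancel the indefinite parts of the poles of $Q_1$ and $Q_2$ along $\lambda_1=\lambda_2$.

\begin{lemma}\label{sign}
Suppose that $H\leqslant0$ and $f_3\geqslant0$. For the weights \eqref{weights} we have $w_{12},w_{13}\geqslant0$ and $\dv X\geqslant0$ on $Y$. If $\dv X=0$ at a point, then $H=0$ and $f_3=0$ there.
\end{lemma}

\begin{proof}
We show that each part of \eqref{div} is nonnegative. By \eqref{gauss},
\[
\psi^{-1}\sum_{i<j}w_{ij}K_{ij}=4z(a^2-b^2)+4|H|(a^2+b^2)-\gamma\big(d_{12}^2K_{12}+d_{13}^2K_{13}\big).
\]
By \eqref{simons}, $1+H^2\leqslant S/4+|H|f_3/S$, and $f_3/S\leqslant\lambda_4$. Hence
\begin{equation}\label{K1j}
K_{1j}\leqslant S/4+\lambda_1\lambda_2+|H|(\lambda_4+a+b),\qquad j=2,3 .
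\end{equation}
All inequalities that remain to be proved are homogeneous, so we may assume $m=1$ at the point considered. Then $0\leqslant z<1$ and $a^2+b^2=2+2z^2$. Put
\begin{gather*}
\tau=1-z,\qquad\nu=1+z^2,\qquad q=1-z^2,\qquad\Gamma=q^{-1}+2z^2,\\
r=a-2z,\qquad r'=a+2z,\qquad y=a-1-z=r-\tau .
\end{gather*}
Thus $d_{12}=r-b$, $d_{13}=r+b$, $d_{24}=r'+b$ and $d_{34}=r'-b$. From $a-b>2z$ we get $b<\tau$ and $y>0$. Since $r^2+b^2=2q-4zr$ and $4z\tau\leqslant1$, we have
\begin{equation}\label{bounds}
r^2+b^2\leqslant2\tau^2,\qquad y\leqslant\frac\tau2,\qquad\nu\leqslant\frac1q\leqslant\Gamma,\qquad\Gamma\tau\leqslant1+\frac z2 .
\end{equation}

\medskip
\textbf{Step 1: the first two sums in \eqref{div}.} By \eqref{bounds},
\[
\gamma(d_{12}^2+d_{13}^2)\leqslant\frac{4z^2\tau}{1+z}\leqslant z\leqslant a-b,
\]
so $w_{12},w_{13}\geqslant0$. We have $\lambda_1\lambda_2=(1+y)(z+b)\leqslant\frac32$, and \eqref{K1j} gives $K_{1j}\leqslant\frac52(1+z)+6|H|$. As $a^2-b^2\geqslant4z$, we obtain
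\begin{equation}\label{zero}
\psi^{-1}\sum_{i<j}w_{ij}K_{ij}\geqslant16z^2+8|H|-10z^2-6|H|=6z^2+2|H| .
\end{equation}
Next,
\[
T_{234}=4zb\psi,\quad T_{1j4}=(4za+\gamma d_{1j}^3)\psi\ \ (j=2,3),\quad T_{123}=2b\big(2z-\gamma(3r^2+b^2)\big)\psi .
\]
These are nonnegative, because $\gamma(3r^2+b^2)\leqslant6z^2\tau\leqslant\frac32z$.

In view of \eqref{zero}, it remains to prove that $Q_i\geqslant0$ for each $i$.

\medskip
\textbf{Step 2: formulas for $Q_i$.} Since $S$ is constant, at our point
\[
au_1=r'\dot z+b\dot b,\qquad au_4=r\dot z-b\dot b,\qquad\frac{\dot\psi}\psi=-\frac{2z\nu}q\dot z,\qquad\frac{(\psi\gamma)^{\displaystyle\cdot}}\psi=\frac{2z\Gamma}q\dot z .
\]
Let $\{j,k\}=\{2,3\}$ if $i\in\{1,4\}$, and $\{j,k\}=\{1,4\}$ otherwise. Then \eqref{Q} gives
\[
\frac{Q_i}\psi=2(\lambda_j+\lambda_k)\kappa_j\kappa_k+\frac{2z\nu}q\,\dot z\,\big((\lambda_i+\lambda_j)\kappa_j+(\lambda_i+\lambda_k)\kappa_k\big)+G_i,
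\]
where $G_i$ collects the contributions of $\gamma$:
\begin{align*}
G_4&=-\gamma\kappa_1(d_{12}^2\kappa_2+d_{13}^2\kappa_3),\\
G_1&=\gamma\Big((d_{12}^2+d_{13}^2)\kappa_2\kappa_3-u_4^2-2\sum_{j=2,3}u_j(u_j-u_1)\Big)+\frac{4z\Gamma}q\,au_4\dot z,\\
G_3&=\gamma\kappa_1\big(4rb\kappa_2+d_{13}^2\kappa_4-2d_{13}(u_3-u_1)\big)-\frac{2z\Gamma}q\,d_{13}^2\kappa_1\dot z .
\end{align*}
The form $Q_2$ is obtained from $Q_3$ by replacing $b$ with $-b$. All $Q_i$ vanish when $z=0$. So assume $z>0$, and put $\widehat Q_i=qQ_i/(4z\psi)$.

\medskip
\textbf{Step 3: $i=4$.} With $L=(q-zb^2)/\nu$, substitution gives
\[
\widehat Q_4=\frac{\nu}{r'^2-b^2}\Big(L\dot b^2-2b\lambda_4\dot b\dot z+(\lambda_4^2+b^2-z^2-L)\dot z^2\Big)+\frac z4u_4^2 .
\]
Here $b<\tau\leqslant L\leqslant1$ and $\lambda_4\geqslant1+2z$. The determinant of the form in parentheses is
\[
(\lambda_4^2-L)(L-b^2)-Lz^2\geqslant4z\cdot Lz-Lz^2>0 .
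\]
Hence $Q_4\geqslant0$.

\medskip
\textbf{Step 4: $i=1$.} Put $E=r^2-b^2=2y(2+y)$ and $\delta=\tau^2-b^2=y(2+2z+y)$, so that $\delta\leqslant E\leqslant2\delta$. Substitution gives
\begin{align*}
E\widehat Q_1={}&(q-zb^2)(\dot b^2-\dot z^2)+\nu\big((ar+b^2)\dot z^2+2b(1+y)\dot b\dot z\big)\\
&+E\Big(\Gamma\dot z(r\dot z-b\dot b)-\frac z4(6\dot z^2+6\dot b^2+u_1^2)\Big)\\
={}&(\nu\tau-\alpha)\dot b^2+2bV\,\dot b\dot z+(\nu\tau-\beta)\dot z^2,
\end{align*}
where
\begin{gather*}
\alpha=\frac{zE}4\Big(6+\frac{b^2}{a^2}\Big)-z\delta,\qquad
\beta=2\nu zy+z\delta+\frac{zE}4\Big(6+\frac{r'^2}{a^2}\Big)-E\Gamma r,\\
V=\nu(1+y)-y(2+y)\Big(\Gamma+\frac{zr'}{2a^2}\Big).
\end{gather*}
By \eqref{bounds} and $2z\leqslant a$, we have $\nu y\leqslant y\big(\Gamma+\frac{zr'}{2a^2}\big)\leqslant\frac34+\frac14\leqslant\nu$. Hence $|V|\leqslant\nu$.

We claim that
\begin{equation}\label{ab}
\alpha\geqslant0,\qquad\tau(\alpha+\beta_+)\leqslant\nu\delta,\qquad\text{where }\beta_+=\max\{\beta,0\}.
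\end{equation}
Since $0\leqslant\alpha\leqslant\frac52z\delta$, this is clear if $\beta\leqslant0$. For $\beta>0$ we use
\[
\frac{r'^2+b^2}{a^2}=\frac{2+6z^2+4az}{a^2}\leqslant2+\frac{8z^2}{(1+z)^2}\leqslant2+2z,\qquad
\Gamma r\geqslant\frac1{1+z}\geqslant1-z+\frac{z^2}2 .
\]
These give $\alpha+\beta\leqslant2\nu zy+y(2+y)(9z-2)$. As $y\leqslant\frac12$,
\[
\frac{\nu\delta-\tau(\alpha+\beta)}{y(2+y)}\geqslant\nu\Big(1+\frac{2z^2}{2+y}\Big)-\tau(9z-2)\geqslant3-11z+\frac{54}5z^2>0,
\]
which proves \eqref{ab}.

Since $\delta<\tau^2$, \eqref{ab} shows that both diagonal coefficients are positive. Their product is at least
\[
\nu^2\tau^2-\nu\tau(\alpha+\beta_+)\geqslant\nu^2b^2\geqslant b^2V^2 .
\]
Hence $Q_1\geqslant0$.

\medskip
\textbf{Step 5: $i=2,3$.} We treat $Q_3$ for $-\tau<b<\tau$, which covers both cases. Put
\[
p=\tau+b>0,\qquad d=r+b=p+y,\qquad F=d(2a-d)=2p(2-p).
\]
By \eqref{bounds}, $d\leqslant2\tau$. Using $u_4=2\dot z-u_1$ and $b\dot b=au_1-r'\dot z$, we find
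\[
F\widehat Q_3=\Big(q+\frac z4(4a^2-3F)\Big)u_1^2+2Bu_1\dot z+\nu d(d+2z)\dot z^2,
\]
where
\[
B=-\nu ap+y(\tau-za)+\tfrac14\Gamma dF .
\]
As $F\leqslant a^2$ and $a^2\geqslant4z$, the coefficient of $u_1^2$ is at least $1$. So it suffices to show that $B^2\leqslant\nu d(d+2z)$.

We have $\frac14\Gamma dF\leqslant\Gamma dp\leqslant(2+z)p$ and $\nu a\geqslant1+z$. Hence $B\leqslant p+y=d$, which settles the case $B\geqslant0$.

Suppose $B<0$. The identity $y(2+2z+y)=p(2\tau-p)$ gives
\[
y\leqslant\tfrac12p(2\tau-p)=\tfrac14F-zp,\qquad (1+z)y\leqslant\tau p .
\]
The second inequality says that $p\geqslant\frac12(1+z)d$. Since $z\leqslant\nu\leqslant\Gamma$,
\[
-B\leqslant\nu d\Big(a-\frac F4\Big)\leqslant\nu d(1+z-zp)\leqslant\nu d(1+z)\Big(1-\frac{zd}2\Big)\leqslant\frac{\nu d(1+z)}{\sqrt{1+zd}} .
\]
The required bound now follows from
\[
(d+2z)(1+zd)-\nu(1+z)^2d=z\big(1+(1-d)^2-dz^2(2+z)\big)>0,
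\]
where we used $dz^2(2+z)\leqslant6z^2\tau\leqslant\frac89$. Hence $Q_2,Q_3\geqslant0$.
\end{proof}

\subsection{Proof of Theorems \ref{cmc} and \ref{main}}

Let $M$ be as in Theorem \ref{cmc}, and suppose that it is not isoparametric. By Lemma \ref{triple}, no principal curvature has multiplicity three.

If $Y$ were empty, \eqref{star} would make $f_3$ constant. The discriminant of the characteristic polynomial of $A$ would then be a fixed cubic polynomial in $\det A$, and it would vanish on $M$. So $\det A$ would be constant and $M$ isoparametric. Therefore $Y\ne\varnothing$.

\medskip
\textbf{Case (i).} Take the weights \eqref{weights}. They are bounded, since $m>z$ on the compact manifold $M$. By Lemma \ref{double} and the inequality $d_{34}\geqslant d_{12}$, we have $d_{34}>0$ everywhere, so condition (b) of Lemma \ref{cut} is empty. Condition (a) holds near $\lambda_1=\lambda_2$ because
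\[
w_{12}\geqslant0,\qquad w_{13}-w_{23}=w_{13}\geqslant0,\qquad w_{14}-w_{24}=\psi(a-b)\geqslant0 .
\]
It holds near $\lambda_2=\lambda_3$ because $w_{23}=0$ and $w_{2k}-w_{3k}=O(d_{23})$ for $k=1,4$.

Lemmas \ref{cut} and \ref{sign} now show that $H=0$ and that $f_3=0$ on $Y$. Outside $Y$ we have $\nabla f_3=0$ by \eqref{star}. So $f_3\equiv0$, and Theorem \ref{DGW} gives a contradiction.

\medskip
\textbf{Case (ii).} Take $w_{ij}=\Psi^{1/3}$. This function is continuous and positive on $M$, so (a) and (b) hold. Lemmas \ref{cut} and \ref{gap} give $\nabla h=0$ on $Y$. The eigenvalues are then constant on a component of $Y$. That component is therefore closed, and so equals $M$. This contradiction completes the proof of Theorem \ref{cmc}.

\medskip
Finally, let $H=0$. Then $f_3=12H_3$, so the two conditions (i) agree. Also $R=12-S$ and $|\nabla h|^2=S(S-4)$, whence
\[
5RS-3|\nabla h|^2=8S(9-S).
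\]
So the two conditions (ii) agree as well. The list in Theorem \ref{main} is the classical list of minimal isoparametric hypersurfaces of $\mathbb S^5$, in which Cartan's example has $S=12$. \qed

\begin{thebibliography}{99}

\bibitem{AdT} H. Alencar, M. do Carmo and R. Tribuzy, \emph{A theorem of Hopf and the Cauchy--Riemann inequality}, Comm. Anal. Geom. 15 (2007).

\bibitem{AB} S. C. de Almeida and F. G. B. Brito, \emph{Closed 3-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J. 61 (1990).

\bibitem{Ch} S. Chang, \emph{On minimal hypersurfaces with constant scalar curvatures in $S^4$}, J. Differential Geom. 37 (1993).

\bibitem{CL} Y. Chen and T. Li, \emph{Local rigidity of constant mean curvature hypersurfaces in space forms}, J. Math. Anal. Appl. (2025).

\bibitem{CdK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, 1970.

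\bibitem{DGW} Q. Deng, H. Gu and Q. Wei, \emph{Closed Willmore minimal hypersurfaces with constant scalar curvature in $\mathbb S^5(1)$ are isoparametric}, Adv. Math. 314 (2017).

\bibitem{DK1} Q. Deng and Y. Kou, \emph{Closed minimal hypersurfaces in $\mathbb S^5(1)$ with constant scalar and Gauss--Kronecker curvatures}, arXiv:2607.06588.

\bibitem{DK2} Q. Deng and Y. Kou, \emph{On the rigidity of closed CMC hypersurfaces in $\mathbb S^5(1)$ with constant scalar curvature}, arXiv:2608.22311.

\bibitem{GLLY} J. Ge, T. Liu, K. Luo and W. Yan, \emph{Rigidity of closed minimal hypersurfaces in $\mathbb S^5$}, arXiv:2606.29246.

\bibitem{GTYZ} Ge, Tan, Yan and Zhang, \emph{The second gap and rigidity in Chern's conjecture with constant cubic trace}, arXiv:2609.27661.

\bibitem{Gu} S. Guan, \emph{The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace}, arXiv:2609.26852.

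\bibitem{HXZ} C. He, H. Xu and E. Zhao, \emph{Classification of closed minimal hypersurfaces with constant scalar curvature in $\mathbb S^5$}, arXiv:2603.01181.

\bibitem{La} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. 89 (1969).

\bibitem{LXXZ} J. Li, H. Xu, Z. Xu and E. Zhao, \emph{On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2611.40480.

\bibitem{PT} C. K. Peng and C. L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, 1983.

\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).

\bibitem{SX} J. Spruck and L. Xiao, \emph{Closed minimal hypersurfaces in $\mathbb S^5$ with constant $S$ and $A_3$}.

\bibitem{TY} Z. Tang and W. Yan, \emph{On the Chern conjecture for isoparametric hypersurfaces}, Sci. China Math. 66 (2023), 143--162.

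\end{thebibliography}

\end{document}
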